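\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}

\begin{document}

\title{Short proofs of some identities for Toeplitz, Hankel and
Toeplitz + Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the identities of Basor and Ehrhardt which
connect skewsymmetric Toeplitz determinants, Hankel determinants and
symmetric Toeplitz + Hankel determinants. The main observation is that
a skewsymmetric Toeplitz form, written in the basis $1,t,x,tx,x^2,tx^2,\dots$
with $x=t+t\iv$, consists of two zero blocks and two copies of one
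Hankel matrix, of opposite sign. The proofs use nothing beyond
triangular changes of basis and the binomial theorem.
\end{abstract}


\section{Introduction}

This paper is concerned with three determinant identities from the work
of Basor and Ehrhardt \cite{BE}. We prove them in full generality, both
for arbitrary sequences and for symbols, by computing the matrix of a
bilinear form in two different bases.

We start by fixing the notation. A complex sequence $\{a_n\}_{n=-\iy}^\iy$
is called even if $a_{-n}=a_n$ and odd if $a_{-n}=-a_n$. From such a
two-sided sequence, and from a one-sided sequence $\{b_n\}_{n=1}^\iy$,
we form the $N\times N$ matrices
$$
T_N(a)=(a_{j-k})_{j,k=0}^{N-1},\qquad
H_N(a)=(a_{j+k+1})_{j,k=0}^{N-1},\qquad
B_N=(b_{j+k+1})_{j,k=0}^{N-1}.
$$
If $a\in L^1(\T)$ is a function, then $a_n$ denotes its $n$-th Fourier
coefficient. If $b\in L^1[-1,1]$ is a function, then $H_N[b]$ denotes
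the matrix $B_N$ built from the moments
\begin{equation}\label{f.mom}
b_n=\frac1\pi\int_{-1}^1b(y)(2y)^{n-1}\,dy
=\frac1\pi\int_0^\pi b(\cos\theta)(2\cos\theta)^{n-1}\sin\theta\,d\theta.
\end{equation}
For an even sequence $a$, an odd sequence $c$ and a sequence $b$ which
are linked by the formulas (\ref{f.bc}), (\ref{f.ba}) and (\ref{f.ca})
below, the identities state that for all $N\ge1$
\begin{align}
\det T_{2N}(c)&=(\det B_N)^2,\label{f.I}\\
\det(T_N(a)+H_N(a))&=\det B_N,\label{f.II}\\
\det T_{2N}(c)&=\big(\det(T_N(a)+H_N(a))\big)^2.\label{f.III}
\end{align}
They are Theorems 4.1, 2.2 and 3.1 of \cite{BE}, and the versions of the
first two for symbols are Theorems 4.2 and 2.3 there. Their interest lies
in the fact that they carry Fisher-Hartwig asymptotics from one class of
determinants to another. We do not repeat these applications, for which
see \cite[Section 5]{BE}.

In \cite{BE}, identity (\ref{f.II}) is obtained by counting terms in
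double binomial sums, (\ref{f.III}) by a block factorization, and
(\ref{f.I}) from these two and a further binomial summation. Shorter
arguments are available for parts of this. Identity (\ref{f.II}) is one
of the classical relations between Hankel determinants and averages over
the orthogonal groups; see \cite{BR} and \cite[Lemma 2.7]{DIK}.
Identity (\ref{f.III}) goes back to Gordon \cite[Lemma 1]{Gor}; see also
\cite[proof of Theorem 7.1]{Stem}. It can be obtained by splitting
vectors into symmetric and antisymmetric parts, as in
\cite[Proposition 3.10]{AK}, followed by row and column operations like
those in \cite[Lemma 3.2]{HKKO}. To reach (\ref{f.I}) in this way one
must still pass to the Hankel matrix and identify its entries.

Here we go in the opposite direction. Identity (\ref{f.I}) is proved
first, by a single change of basis after which the Hankel matrix and its
entries can be read off. We have not found this argument in the
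literature. Identity (\ref{f.II}) takes one more change of basis, and
(\ref{f.III}) then follows at once.

Several of the ingredients are old. The substitution $x=t+t\iv$ is that
of Szeg\H{o} \cite[Section 11.5]{Sz}. Laurent polynomials are split into
two polynomials in $x$ in \cite{CFMV}, for positive Hermitian forms, and
the ordering $1,t,t\iv,t^2,\dots$ is familiar from \cite{CMV}. The passage
to Chebyshev polynomials in Section 3 is the classical reason for
(\ref{f.II}), and we merely carry it out for arbitrary sequences. The work
closest to Section 2 is that of Miki \cite{Mi}. He relates the skew
orthogonal polynomials of a skewsymmetric Toeplitz form to ordinary
orthogonal polynomials by means of a recurrence and Favard's theorem, and
deduces relations between Pfaffians and determinants. The proof below
needs neither orthogonal polynomials nor any nondegeneracy of the form.

Sections 2, 3 and 4 are devoted to (\ref{f.I}), (\ref{f.II}) and
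(\ref{f.III}), respectively. No result from the papers just mentioned
is used in them.


\section{Skewsymmetric Toeplitz determinants versus Hankel determinants}

For a two-sided sequence $s$, let $L_s$ be the linear functional on
Laurent polynomials with $L_s(t^n)=s_n$. We write
$$
x=t+t\iv,\qquad \tilde f(t)=f(t\iv),
$$
and call $f$ even if $\tilde f=f$. If the sequence $a$ is even, then
$L_a(\tilde f)=L_a(f)$. If the sequence $c$ is odd, then
$L_c(\tilde f)=-L_c(f)$, and in particular
\begin{equation}\label{f.zero}
L_c(x^n)=0,\qquad n\ge0.
\end{equation}
A change of basis with matrix $S$ turns the matrix $M$ of a bilinear form
into $S^TMS$. Hence $\det M$ is unchanged if the basis is reordered, or
if $S$ is triangular with ones on the diagonal.

\begin{theorem}\label{t.cb}
Suppose that $c$ is an odd sequence, and for $n\ge1$ put
\begin{equation}\label{f.bc}
b_n=\sum_{k=0}^{[n/2]}\left\{\binom{n-1}{k}-\binom{n-1}{k-1}\right\}c_{n-2k},
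\end{equation}
where $\binom{n-1}{-1}=0$. Then $\det T_{2N}(c)=(\det B_N)^2$.
\end{theorem}
\begin{proof}
Formula (\ref{f.bc}) says that
\begin{equation}\label{f.bLc}
b_n=L_c(tx^{n-1}).
\end{equation}
Indeed, the right hand side is $\sum_{k=0}^{n-1}\binom{n-1}{k}c_{n-2k}$.
Replacing $k$ by $n-k$ in the terms with $k>n/2$, and using that $c$ is
odd and $c_0=0$, gives (\ref{f.bc}).

Consider the bilinear form $\langle f,g\rangle=L_c(f\tilde g)$. Since
$\langle t^j,t^k\rangle=c_{j-k}$, its matrix in the basis
$t^{-N+1},\dots,t^N$ is $T_{2N}(c)$. Reorder this basis as in the first
row below, and compare it with the second row:
$$
\begin{array}{ccccccccc}
1,&t,&t\iv,&t^2,&t^{-2},&t^3,&\dots,&t^{-N+1},&t^N,\\[.5ex]
1,&t,&x,&tx,&x^2,&tx^2,&\dots,&x^{N-1},&tx^{N-1}.
\end{array}
$$
Each element of the second row is the monomial above it plus a linear
combination of earlier monomials. Thus the second row is also a basis,
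and the form has the same determinant in it. By (\ref{f.zero}) and
(\ref{f.bLc}),
$$
\langle x^j,x^k\rangle=\langle tx^j,tx^k\rangle=0,\qquad
\langle tx^j,x^k\rangle=-\langle x^j,tx^k\rangle=b_{j+k+1}.
$$
Listing the $x^k$ first and the $tx^k$ afterwards, we conclude that
$$
\det T_{2N}(c)=\det\begin{pmatrix}0&-B_N\\B_N&0\end{pmatrix}=(\det B_N)^2.
$$
\end{proof}

To obtain the statement for symbols we only have to evaluate
(\ref{f.bLc}).

\begin{theorem}\label{t.cb2}
For $b\in L^1[-1,1]$ put
$c(e^{i\theta})=i\,{\rm sign}(\theta)\,b(\cos\theta)$, $-\pi<\theta<\pi$.
Then $\det T_{2N}(c)=(\det H_N[b])^2$.
\end{theorem}
\begin{proof}
The Fourier coefficients of $c$ form the odd sequence
\begin{equation}\label{f.sin}
c_n=\frac1\pi\int_0^\pi b(\cos\theta)\sin(n\theta)\,d\theta.
\end{equation}
So for $f$ with real coefficients,
$L_c(f)=\frac1\pi\int_0^\pi b(\cos\theta)\,{\rm Im}\,f(e^{i\theta})\,d\theta$.
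For $f=tx^{n-1}$ the imaginary part is $(2\cos\theta)^{n-1}\sin\theta$.
Hence (\ref{f.bLc}) is the moment (\ref{f.mom}), and Theorem \ref{t.cb}
applies.
\end{proof}

The function $c$ need not be integrable. Because
$|\sin(n\theta)|\le|n|\sin\theta$ on $[0,\pi]$, the integrals
(\ref{f.sin}) converge for every $b\in L^1[-1,1]$. If $c\notin L^1(\T)$,
we take them as the definition of $c_n$, and the proof is the same.


\section{Symmetric Toeplitz + Hankel determinants versus Hankel
determinants}

This time the powers of $x$ are compared with the Laurent polynomials
$$
p_k=t^k-t^{k-1}+t^{k-2}-\dots+t^{-k},\qquad k\ge0,
$$
which are the Chebyshev polynomials of the third kind in the variable
$x/2$. All we need is that $p_k$ is even and that
\begin{equation}\label{f.p}
(1+t)p_k=t^{k+1}+t^{-k}.
\end{equation}

\begin{theorem}\label{t.ab}
Suppose that $a$ is an even sequence, and for $n\ge1$ put
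\begin{equation}\label{f.ba}
b_n=\sum_{k=0}^{n-1}\binom{n-1}{k}(a_{1-n+2k}+a_{2-n+2k}).
\end{equation}
Then $\det(T_N(a)+H_N(a))=\det B_N$.
\end{theorem}
\begin{proof}
By the binomial theorem,
\begin{equation}\label{f.bLa}
b_n=L_a\big((1+t)x^{n-1}\big).
\end{equation}
Hence the form $(f,g)=L_a((1+t)fg)$ has the matrix $B_N$ in the basis
$1,x,\dots,x^{N-1}$. An even Laurent polynomial with leading term $t^k$
is a monic polynomial of degree $k$ in $x$ (subtract $x^k$ and use
induction). So the form has the same determinant in the basis
$p_0,\dots,p_{N-1}$. As $a$ and $p_k$ are even, we have
$L_a(t^{-j}p_k)=L_a(t^jp_k)$. Using (\ref{f.p}) twice, we get
$$
(p_j,p_k)=L_a\big((t^{j+1}+t^{-j})p_k\big)
=L_a\big(t^j(1+t)p_k\big)=a_{j+k+1}+a_{j-k},
$$
which is the $(j,k)$ entry of $T_N(a)+H_N(a)$.
\end{proof}

The change of basis is easily made explicit. Write
$x^n=\sum_{k=0}^nD_{kn}p_k$, multiply by $1+t$ and compare the
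coefficients of $t^{k+1}$. This gives $D_{kn}=\binom{n}{[(n-k)/2]}$, and
the proof above shows that $B_N=D_N^T(T_N(a)+H_N(a))D_N$ with the upper
triangular matrix $D_N=(D_{kn})_{k,n=0}^{N-1}$. This is the factorization
in \cite[Proposition 2.1]{BE}.

\begin{theorem}\label{t.ab2}
Suppose that $a\in L^1(\T)$ satisfies $a(t\iv)=a(t)$, and put
$$
b(\cos\theta)=a(e^{i\theta})\sqrt{\frac{1+\cos\theta}{1-\cos\theta}}.
$$
Then $b\in L^1[-1,1]$ and $\det(T_N(a)+H_N(a))=\det H_N[b]$.
\end{theorem}
\begin{proof}
On $(0,\pi)$ we have $b(\cos\theta)\sin\theta=a(e^{i\theta})(1+\cos\theta)$,
so $b$ is integrable. For $f$ with real coefficients,
$L_a(f)=\frac1\pi\int_0^\pi a(e^{i\theta})\,{\rm Re}\,f(e^{i\theta})\,d\theta$.
For $f=(1+t)x^{n-1}$ the real part is $(1+\cos\theta)(2\cos\theta)^{n-1}$.
Hence (\ref{f.bLa}) is the moment (\ref{f.mom}), and Theorem \ref{t.ab}
applies.
\end{proof}

For completeness we add the remaining formula for Hankel determinants,
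\cite[Corollary 2.5]{BE}. The permutation in the proof is essentially the
one used there.

\begin{corollary}
Suppose that $b(y)=b_0(y)\sqrt{(1+y)/(1-y)}$ belongs to $L^1[-1,1]$ and
that $b_0(-y)=b_0(y)$. Put $d(e^{i\theta})=b_0(\cos(\theta/2))$. Then
$\det H_N[b]=\det T_N(d)$.
\end{corollary}
\begin{proof}
Let $a(e^{i\theta})=b_0(\cos\theta)=d(e^{2i\theta})$. The function
$(1+\cos\theta)a(e^{i\theta})$ is integrable, and so is its translate
$(1-\cos\theta)a(e^{i\theta})$. Thus $a\in L^1(\T)$, with
$a_{2n}=d_n=d_{-n}$ and $a_{2n+1}=0$. Let $m_0,m_1,m_2,\dots$ be the
sequence $0,1,-1,2,-2,\dots$, that is, $2m_j=-j$ for even $j$ and
$2m_j=j+1$ for odd $j$. Exactly one of $j-k$ and $j+k+1$ is even, and it
equals $\pm2(m_j-m_k)$. Therefore $a_{j-k}+a_{j+k+1}=d_{m_j-m_k}$. Since
$m_0,\dots,m_{N-1}$ are $N$ consecutive integers in some order,
$T_N(a)+H_N(a)$ arises from $T_N(d)$ by a simultaneous permutation of
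rows and columns. Now apply Theorem \ref{t.ab2}.
\end{proof}


\section{Skewsymmetric Toeplitz determinants versus symmetric
Toeplitz + Hankel determinants}

It remains to observe that the two previous sections lead to the same
Hankel matrix.

\begin{theorem}\label{t.ac}
Suppose that $a$ is an even sequence, and let $c$ be the odd sequence with
\begin{equation}\label{f.ca}
c_n=\sum_{k=-n+1}^{n}a_k,\qquad n\ge1.
\end{equation}
Then $\det T_{2N}(c)=\big(\det(T_N(a)+H_N(a))\big)^2$.
\end{theorem}
\begin{proof}
We have $c_n-c_{n-1}=a_n+a_{n-1}$ for $n\ge1$, and hence for all $n\in\Z$,
because neither side changes under $n\mapsto1-n$. In other words,
$L_c((t-1)f)=L_a((1+t)f)$ for all $f$. Taking $f=x^{n-1}$ and using
(\ref{f.zero}), we see that (\ref{f.bLc}) and (\ref{f.bLa}) are the same
number. The assertion follows from Theorems \ref{t.cb} and \ref{t.ab}.
\end{proof}

Gordon's result is usually stated for Pfaffians, and that form follows as
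well:
$$
{\rm Pf}\,(c_{k-j})_{j,k=0}^{2N-1}=\det(T_N(a)+H_N(a))=\det B_N.
$$
The first two expressions are polynomials in $a_0,\dots,a_{2N-1}$ with
equal squares, so they agree up to a constant sign. Take $a_0=1$ and all
other $a_n=0$. Then $T_N(a)+H_N(a)$ is the identity matrix, and
$c_n=1$ for $n\ge1$. The Pfaffian with all entries above the diagonal
equal to one has the value $1$, by expansion along the first row and
induction. Hence the sign is $+$.


\end{document}
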